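\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Transfinite ASD2P in operator algebras]{Transfinite attaining diameter two properties in operator algebras and $L_1$-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

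\begin{abstract}
Let $\kappa$ be an infinite cardinal. We prove that a $C^*$-algebra or an $L_1$-predual has the 1-norming attaining strong diameter two property with respect to $\kappa$ (1-ASD2P$_\kappa$) if and only if the set of extreme points of its dual ball has norm density greater than $\kappa$. The predual of an arbitrary von Neumann algebra has the 1-ASD2P$_\kappa$ if and only if the algebra is $\kappa$-octahedral. For a separable predual this happens exactly when the algebra is diffuse and $\kappa$ is smaller than the cofinality of the null ideal. No such duality holds for general Banach spaces: for every $\kappa$ there is a strictly convex space whose dual fails the $(-1)$-ball-covering property with respect to $\kappa$. This answers a question of Ciaci, Langemets and Lissitsin for all cardinals.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{strong diameter two property} (SD2P for short) when all finite convex combinations of slices of its unit ball have diameter two. T.~A.~Abrahamsen and V.~Lima \cite{AL} asked in which spaces all these combinations meet the unit sphere. This condition is now called the \emph{attaining strong diameter two property} (ASD2P). It is strictly stronger than the SD2P and incompatible with strict convexity \cite{LMR}. Finite convex combinations of slices have been studied in $L_1$-preduals \cite{LMR,LM}, in $C^*$-algebras \cite{BF} and in Lipschitz-free spaces \cite{Kaa}.

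S.~Ciaci, J.~Langemets and A.~Lissitsin \cite{CLL} introduced the transfinite versions SD2P$_\kappa$ and 1-ASD2P$_\kappa$ (Definition~\ref{def: main}). The 1-ASD2P$_\omega$ says that convex series of slices meet the sphere. Their main results state that $C(K)$ has the 1-ASD2P$_\omega$ if and only if $K$ is uncountable, and that $L_1(\mu)$, for localizable $\mu$, has it if and only if $\mu$ is atomless \cite[Corollaries~6.5 and 6.8]{CLL}. They also showed that $C(K)$ has the 1-ASD2P$_\kappa$ whenever $\kappa<|K|$ \cite[Theorem~6.3]{CLL}. In both classes the 1-ASD2P$_\omega$ is equivalent to the failure of the $(-1)$-ball-covering property in the dual. They asked whether this duality is valid for all spaces and cardinals \cite[Question~3.7]{CLL}.

Two recent papers bear on these results. A.~Avil\'es, J.~Langemets, M.~Mart\'in and A.~Rueda Zoca \cite{ALMR} proved that a $\kappa$-octahedral $C(K)$ space fails the $(-1)$-BCP$_\kappa$. Using results on measure algebras \cite{Bur,CKP}, they also found the cardinals $\kappa$ for which $L_\infty(\mu)$ is $\kappa$-octahedral. For $L_\infty[0,1]$ these are the cardinals below $\cofN$, the cofinality of the ideal of Lebesgue null sets. S.~Dantas, J.~K.~Kaasik and Y.~Perreau \cite{DKP} constructed a strictly convex Banach space with the Daugavet property. Together with \cite[Proposition~6.10]{CLL}, it gives a negative answer to the countable case of the question above. For the classical ball-covering property in von Neumann algebras, see \cite{HKL}.

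The aim of this paper is to remove both commutativity and countability from the characterizations in \cite{CLL}. In place of $C(K)$ we take any $C^*$-algebra or $L_1$-predual $X$. We prove that $X$ has the 1-ASD2P$_\kappa$ if and only if $\kappa<\dens(\ext B_{X^*})$, and the SD2P$_\kappa$ if and only if $\kappa<\dens(X^*)$ (Theorem~\ref{thm: Cstar}). In place of $L_1(\mu)$ we take the predual $M_*$ of any von Neumann algebra, and prove that the SD2P$_\kappa$ and the 1-ASD2P$_\kappa$ coincide for every $\kappa$ (Theorem~\ref{thm: duality}). If $M_*$ is separable, then they hold exactly when $M$ is diffuse and $\kappa<\cofN$, whatever the type of $M$ (Theorem~\ref{thm: cofN}). For non-separable preduals the commutative formula of \cite{ALMR} no longer applies (Example~\ref{ex: free}). Finally, we answer \cite[Question~3.7]{CLL} in the negative for every infinite cardinal (Theorem~\ref{thm: strictly convex}).

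The paper is arranged as follows. Section~\ref{sec: prelim} contains the definitions and some necessary conditions. Section~\ref{sec: duality} establishes the duality for von Neumann algebras. Section~\ref{sec: examples} contains the characterizations and the counterexamples.

We close the introduction with notation. All Banach spaces are non-zero, and a complex space is regarded as a real one by taking real parts of functionals. We write $B_X$, $S_X$ and $X^*$ for the unit ball, the unit sphere and the dual of $X$. The set of extreme points of $C$ is $\ext C$, and $\dens$ always refers to the norm topology. The family of subsets of $A$ of cardinality at most $\kappa$ is $\mathcal P_\kappa(A)$, and $\mathfrak c=2^\omega$. A set $B\subset S_X$ \emph{norms} $A\subset S_{X^*}$ if every element of $A$ has supremum $1$ on $B$. A von Neumann algebra $M$ acts in standard form on a Hilbert space $H$, so that every element of $S_{M_*}$ equals $\langle\,\cdot\,\xi,\eta\rangle$ for some unit vectors $\xi,\eta$. It is \emph{diffuse} if it has no minimal projections. Results of \cite{CLL} are numbered as in the arXiv version of September 2021.

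\section{Preliminary results}\label{sec: prelim}

\begin{definition}[see {\cite[Section~2]{CLL}}]\label{def: main}
Let $X$ be a Banach space and $\kappa$ an infinite cardinal.
\begin{itemize}
\item[(a)] $X$ has the \emph{SD2P$_\kappa$} if, given $A\in\mathcal P_\kappa(S_{X^*})$ and $\lambda\in(0,1)$, there are $B\subset S_X$ and $x^*\in S_{X^*}$ such that $x^*\ge\lambda$ on $B$ and each element of $A$ is at least $\lambda$ at some point of $B$.
\item[(b)] $X$ has the \emph{1-ASD2P$_\kappa$} if, given $A\in\mathcal P_\kappa(S_{X^*})$, there is $x^*\in S_{X^*}$ such that $\{x\in S_X:x^*(x)=1\}$ norms $A$.
\item[(c)] $X$ is \emph{$\kappa$-octahedral} if, given $A\in\mathcal P_\kappa(S_X)$ and $\eps>0$, there is $y\in S_X$ with $\|x+y\|\ge2-\eps$ for all $x\in A$. It \emph{fails the $(-1)$-BCP$_\kappa$} if $\eps=0$ is allowed.
\end{itemize}
\end{definition}

For finite sets $A$, (a) and (c) describe the SD2P and octahedrality. By \cite[Theorem~3.2(a) and Proposition~3.6]{CLL},
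\begin{equation}\label{eq: chain}
\begin{split}
X\text{ has the 1-ASD2P}_\kappa&\implies X^*\text{ fails the }(-1)\text{-BCP}_\kappa\\
&\implies X^*\text{ is }\kappa\text{-octahedral}\iff X\text{ has the SD2P}_\kappa,
\end{split}
\end{equation}
and the last equivalence also holds for the finite versions.

We first relate the 1-ASD2P$_\kappa$ to extreme points. Part (b) below is a standard consequence of two theorems of R.~Haydon.

\begin{lemma}\label{lem: extreme}
Let $X$ be a Banach space and $\kappa$ an infinite cardinal such that $\dens(\ext B_{X^*})\le\kappa$. The following statements hold:
\begin{itemize}
\item[(a)] $X$ fails the 1-ASD2P$_\kappa$;
\item[(b)] If $\kappa<\mathfrak c$, then $\dens(X^*)\le\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
(a). Otherwise some set $B=\{x\in S_X:x^*(x)=1\}$, with $x^*\in S_{X^*}$, norms a dense subset of $\ext B_{X^*}$, and hence all of it. The set $\{y^*\in B_{X^*}:y^*=1\text{ on }B\}$ is a non-empty weak$^*$ compact face, so it contains some $e^*\in\ext B_{X^*}$. Then $B$ does not norm $-e^*$, a contradiction.

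(b). If $X$ contains no copy of $\ell_1$, then $B_{X^*}$ is the norm closed convex hull of its extreme points \cite{Hay1}, and we are done. Suppose that $Y\subset X$ is isomorphic to $\ell_1$. The set $E:=\ext B_{Y^*}$ is Polish in the weak$^*$ topology. Since $Y^*$ is not separable, $E$ is not norm separable \cite{Hay2}. So, for some $\eps>0$, it cannot be covered by countably many sets of diameter at most $\eps$. Remove from $E$ all relatively weak$^*$ open sets which can be so covered. What remains is a non-empty Polish space in which every non-empty open set has norm diameter greater than $\eps$, and therefore contains two non-empty open sets at distance at least $\eps$. A Cantor scheme now gives $\mathfrak c$ points of $E$ at mutual distances at least $\eps$. They extend to extreme points of $B_{X^*}$, which contradicts $\kappa<\mathfrak c$.
\end{proof}

Next we express octahedrality of a von Neumann algebra $M$ in terms of vectors. For $x\in M$ and a non-zero projection $q\in M$, put
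$$m(x,q):=\inf\{\|x\xi\|:\xi\in qH,\ \|\xi\|=1\}.$$

\begin{lemma}\label{lem: vectors}
Let $M$ be a $\kappa$-octahedral von Neumann algebra, $\mathcal V\subset M$ a set of at most $\kappa$ non-zero partial isometries and $\gamma>0$. Then there is $u\in B_M$ such that $m(u-v,v^*v)<\gamma$ for all $v\in\mathcal V$. For finite $\mathcal V$ it suffices that $M$ is octahedral.
\end{lemma}
\begin{proof}
Take $\eps\in(0,1)$ with $4\sqrt{2\eps}<\gamma$, and $u\in S_M$ with $\|u+v\|>2-\eps$ for all $v\in\mathcal V$. Given $v$, there are unit vectors $\xi,\eta$ such that $\re\langle u\xi,\eta\rangle$ and $\re\langle v\xi,\eta\rangle$ exceed $1-\eps$. Then $u\xi$ and $v\xi$ are within $\sqrt{2\eps}$ of $\eta$. Since $\|v^*v\xi\|>1-\eps$, the vector $\xi':=v^*v\xi/\|v^*v\xi\|$ is within $\sqrt{2\eps}$ of $\xi$. Hence $\|(u-v)\xi'\|\le4\sqrt{2\eps}$.
\end{proof}

We call a set $\mathcal Q$ of non-zero projections of $M$ \emph{reaping} if for every self-adjoint $b\in B_M$ there is $q\in\mathcal Q$ such that $qbq\le q/2$ or $qbq\ge-q/2$.

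\begin{lemma}\label{lem: reaping}
A von Neumann algebra with a reaping set of cardinality at most $\kappa$ is not $\kappa$-octahedral. If the set is finite, then the algebra is not octahedral.
\end{lemma}
\begin{proof}
Otherwise apply Lemma~\ref{lem: vectors} to $\{\pm q:q\in\mathcal Q\}$ with $\gamma=1/2$, and put $b:=(u+u^*)/2$. For every $q\in\mathcal Q$ there are unit vectors $\xi,\xi'\in qH$ with $\langle b\xi,\xi\rangle>1/2$ and $\langle b\xi',\xi'\rangle<-1/2$. So $\mathcal Q$ is not reaping.
\end{proof}

\section{Duality}\label{sec: duality}

We are going to reverse the implications in \eqref{eq: chain} for preduals of von Neumann algebras. The idea is to place better and better witnesses of octahedrality in mutually orthogonal corners. For this we must cut off a corner which almost preserves the norms of $\kappa$ given elements, while its complement preserves them \emph{exactly}. Exactness prevents the errors from accumulating, and we obtain it by successive approximation.

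\begin{lemma}\label{lem: splitting}
Let $M$ be a $\kappa$-octahedral von Neumann algebra, $p\in M$ a projection, $A\in\mathcal P_\kappa(Mp)$ and $\delta\in(0,1)$. Then there is a projection $e\le p$ such that
$$\|ae\|\ge(1-\delta)\|a\|\quad\text{and}\quad\|a(1-e)\|=\|a\|\quad\text{for all }a\in A.$$
\end{lemma}
\begin{proof}
Let $\mathcal Q$ consist of the projections $q=\chi_{(t\|a\|,\infty)}(|a|)$, where $a\in A\setminus\{0\}$ and $t\in(0,1)$ is rational. They are non-zero, lie below $p$, and satisfy $\|ag\|\ge t\|a\|\|gq\|$ for every projection $g$. It is therefore enough to find $e\le p$ such that
\begin{equation}\label{eq: split}
\|eq\|\ge1-\delta\quad\text{and}\quad\|(1-e)q\|=1\quad\text{for all }q\in\mathcal Q.
\end{equation}

Choose $\gamma>0$ with $(1-3\gamma)/(1+2\gamma)\ge1-\delta$ and put $\gamma_n:=(2/3)^n\gamma$. Apply Lemma~\ref{lem: vectors} to $\{\pm q:q\in\mathcal Q\}$ and $\gamma$, and set $x_0:=(1+u)p/2$. Then
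$$\|x_0\|\le1,\qquad m(x_0,q)<\gamma_0,\qquad\|x_0q\|>1-\gamma/2\qquad(q\in\mathcal Q).$$
We construct $x_n\in Mp$ such that $\|x_{n+1}-x_n\|\le\gamma_n/2$ and $m(x_n,q)<\gamma_n$ for all $q\in\mathcal Q$.

Suppose that $x_n$ is given. For $q\in\mathcal Q$, let $q'$ be the spectral projection of $qx_n^*x_nq$, computed in $qMq$, for the interval $[0,\gamma_n^2)$. Then $0\ne q'\le q$ and $\|x_nq'\|\le\gamma_n$. Let $x_nq'=v_q|x_nq'|$ be the polar decomposition, so that $v_q^*v_q\le q'$. Lemma~\ref{lem: vectors} gives $w\in B_M$ with $m(w-v_q,v_q^*v_q)<1/3$ whenever $v_q\ne0$. Define
$$x_{n+1}:=x_n-\frac{\gamma_n}2wp.$$
If $v_q=0$, then $\|x_{n+1}q'\|\le\gamma_n/2<\gamma_{n+1}$. Otherwise take a unit vector $\xi\in v_q^*v_qH$ with $\|(w-v_q)\xi\|<1/3$. As $0\le|x_nq'|\le\gamma_n$,
$$\|x_{n+1}\xi\|\le\Big\|v_q\Big(|x_nq'|-\frac{\gamma_n}2\Big)\xi\Big\|+\frac{\gamma_n}2\|(v_q-w)\xi\|<\frac{\gamma_n}2+\frac{\gamma_n}6=\gamma_{n+1}.$$
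This completes the construction.

The sequence $(x_n)$ converges in norm to some $x\in Mp$ with $\|x-x_0\|\le3\gamma/2$. Thus $\|x\|\le1+2\gamma$, while $\|xq\|\ge1-2\gamma$ and $m(x,q)=0$ for all $q\in\mathcal Q$. Put $e:=\chi_{(\gamma,\infty)}(|x|)\le p$. Since $\gamma\|e\xi\|\le\|x\xi\|$ for every $\xi$, we get $m(e,q)=0$, that is, $\|(1-e)q\|=1$. Moreover,
$$1-2\gamma\le\|xeq\|+\|x(1-e)\|\le(1+2\gamma)\|eq\|+\gamma,$$
and \eqref{eq: split} follows.
\end{proof}

\begin{theorem}\label{thm: duality}
Let $M$ be a von Neumann algebra and $\kappa$ an infinite cardinal. The following are equivalent:
\begin{itemize}
\item[(i)] $M_*$ has the SD2P$_\kappa$;
\item[(ii)] $M$ is $\kappa$-octahedral;
\item[(iii)] $M$ fails the $(-1)$-BCP$_\kappa$;
\item[(iv)] $M_*$ has the 1-ASD2P$_\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
In view of \eqref{eq: chain}, two implications remain. Fix a non-empty $A\in\mathcal P_\kappa(S_M)$.

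(ii)$\implies$(iii). Put $p_0:=1$. Recursively, apply Lemma~\ref{lem: splitting} to $p_{n-1}$, $Ap_{n-1}$ and $\delta=2^{-n}$ to get $e_n\le p_{n-1}$, and put $p_n:=p_{n-1}-e_n$. Then $\|ap_n\|=\|a\|$ for all $a\in A$ and all $n$. Hence the pairwise orthogonal projections $e_n$ satisfy $\|ae_n\|\ge(1-2^{-n})\|a\|$. The same construction for the set $\{(ae_k)^*:a\in A,\ k\in\N\}$ gives pairwise orthogonal projections $f_n$ such that
$$\|f_nae_n\|\ge(1-2^{-n})^2\qquad(a\in A,\ n\in\N).$$

For each $n$, apply (ii) with $\eps=2^{-n}$ to the normalizations of the elements $f_nae_n$. We get $u_n\in S_M$ such that $\|f_nae_n+u_n\|\to2$ for every $a\in A$. By orthogonality, the series
$$u:=\sum_{n=1}^\infty f_nu_ne_n$$
converges strongly to an element of $B_M$. Given $a\in A$, choose unit vectors $\xi_n,\eta_n$ with $\langle f_nae_n\xi_n,\eta_n\rangle\to1$ and $\langle u_n\xi_n,\eta_n\rangle\to1$. The first condition forces $e_n\xi_n-\xi_n\to0$ and $f_n\eta_n-\eta_n\to0$. Therefore
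$$\langle(a+u)e_n\xi_n,f_n\eta_n\rangle=\langle(a+u_n)e_n\xi_n,f_n\eta_n\rangle\to2.$$
So $\|a+u\|=2$, and in particular $\|u\|=1$.

(iii)$\implies$(iv). Take $u\in S_M$ with $\|a+u\|=2$ for all $a\in A$, and let $u=w|u|$ be its polar decomposition. Given $a\in A$, choose unit vectors $\xi_n,\eta_n$ such that $a\xi_n-\eta_n\to0$ and $u\xi_n-\eta_n\to0$. Then
$$\|\xi_n-|u|\xi_n\|^2\le1-\|u\xi_n\|^2\to0.$$
For large $n$, the unit vectors $\zeta_n:=|u|\xi_n/\|u\xi_n\|$ are defined and lie in $w^*wH$. They satisfy $\zeta_n-\xi_n\to0$ and $w\zeta_n-\eta_n\to0$. The functionals $\varphi_n:=\langle\,\cdot\,\zeta_n,w\zeta_n\rangle$ belong to $S_{M_*}$, with $\varphi_n(w)=1$ and $\varphi_n(a)\to1$. Thus $\{\varphi\in S_{M_*}:\varphi(w)=1\}$ norms $A$.
\end{proof}

\begin{remark}
For $C(K)$ spaces it is shown in \cite{ALMR} that $\kappa$-octahedrality implies the \emph{$\kappa$-perfect Daugavet property}, which means that the witness of (iii) can be found in any open slice. The same is true for von Neumann algebras. Indeed, for $b\in B_M$ and an infinite set $I\subset\N$, the element $u$ in the proof of (ii)$\implies$(iii) may be replaced by
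$$\sum_{n\in I}f_nu_ne_n+\Big(1-\sum_{n\in I}f_n\Big)b\Big(1-\sum_{n\in I}e_n\Big).$$
Along a sequence of pairwise disjoint sets $I$, these elements converge weakly to $b$, because an orthogonal sequence of projections tends strongly to zero in every representation.
\end{remark}

Recall that $X^*$ has the \emph{weak$^*$ 1-ASD2P$_\omega$} if it satisfies Definition~\ref{def: main}(b) for countable sets $A\subset S_X$. This holds when $X$ has the Daugavet property (\cite[Example~3.4]{AL}, \cite[Proposition~3.9]{CLL}). The usual construction of an asymptotically isometric $\ell_1$-sequence shows that octahedrality is enough. We need this only in Remark~\ref{rem: L-embedded}.

\begin{proposition}\label{prop: weak star}
If a Banach space $X$ is octahedral, then $X^*$ has the weak$^*$ 1-ASD2P$_\omega$.
\end{proposition}
\begin{proof}
List a countable set $A\subset S_X$ as $(y_n)$, repeating each element infinitely often. Choose $x_k\in S_X$ such that $\|y+tx_k\|\ge(1-2^{-k})(\|y\|+|t|)$ for all $t\in\mathbb R$ and all $y$ in $E_k:=\operatorname{span}\{y_1,\dots,y_k,x_1,\dots,x_{k-1}\}$. Put $\theta_k:=\prod_{j\ge k}(1-2^{-j})$. A functional of norm at most $\theta_k$ on $E_k$ has an extension to $E_{k+1}$ of norm at most $\theta_{k+1}$ which takes the value $\theta_k$ at $x_k$. Starting from $E_n$, we obtain $x_n^*\in B_{X^*}$ with $x_n^*(y_n)=\theta_n$ and $x_n^*(x_k)=\theta_k$ for $k\ge n$. The set $\{x_n^*:n\in\N\}$ norms $A$, and any weak$^*$ cluster point of $(x_k)$ in $X^{**}$ equals $1$ on it.
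\end{proof}

\section{Examples}\label{sec: examples}

\subsection{$C^*$-algebras and $L_1$-preduals}
The dual of such a space is the predual of a von Neumann algebra or a real $L_1$-space, so we begin with octahedrality in these spaces. For $L_1(\mu)$, compare the computation of the transfinite Daugavet index in \cite{ALMR}.

\begin{lemma}\label{lem: predual OH}
Let $M$ be a von Neumann algebra and $\kappa$ an infinite cardinal. The following statements hold:
\begin{itemize}
\item[(a)] $M_*$ fails the $(-1)$-BCP$_\kappa$ if and only if $M$ contains more than $\kappa$ pairwise orthogonal non-zero projections;
\item[(b)] $M_*$ is $\kappa$-octahedral if and only if $\dens(M_*)>\kappa$.
\end{itemize}
The same is true for the real spaces $L_1(\mu)$ and $L_\infty(\mu)$, where $\mu$ is localizable.
\end{lemma}
\begin{proof}
Let $A\in\mathcal P_\kappa(S_{M_*})$. Write each $\varphi\in A$ as $\langle\,\cdot\,\xi,\eta\rangle$, and let $\Xi$ be the set of the unit vectors used. Suppose that a non-zero projection $e$ satisfies
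\begin{equation}\label{eq: small}
\|e\xi\|\le\eps\quad\text{for all }\xi\in\Xi,
\end{equation}
and let $\rho$ be a normal state with $\rho(e)=1$. Given $\varphi\in A$, take $a\in B_M$ with $\varphi(a)=1$. Evaluation at the contraction $e+(1-e)a(1-e)$ gives $\|\varphi+\rho\|\ge2-3\eps$.

(a). A vector is annihilated by all but countably many members of an orthogonal family of projections. So a family of more than $\kappa$ of them contains some $e$ satisfying \eqref{eq: small} with $\eps=0$.

Conversely, assume that there is no such family. Then there are at most $\kappa$ normal states $\rho_i$ whose supports $s_i$ are orthogonal and sum to $1$. Suppose that $\varphi=\langle\,\cdot\,\xi,\eta\rangle$, with $\xi,\eta$ unit vectors, satisfies $\|\varphi\pm\rho_i\|=2$ for all $i$. For fixed $i$ there are $a,b\in B_M$ with $\varphi(a)=\varphi(b)=\rho_i(a)=-\rho_i(b)=1$. Then $as_i=s_i$ and $bs_i=-s_i$. The contraction $c:=(a+b)/2$ satisfies $cs_i=0$ and $\|c\xi\|=1$, whence $s_i\xi=0$. This holds for all $i$, which is impossible.

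(b). Necessity is clear. Assume that $\dens(M_*)>\kappa$. By (a), we may also assume that orthogonal families of non-zero projections have cardinality at most $\kappa$. Call a subspace of $M$ \emph{small} if its points are separated by at most $\kappa$ normal functionals. Thus $M$ is not small. Let $(p_i)$ be a maximal orthogonal family of non-zero projections with $p_iMp_i$ small. Given $i,j$, the comparison theorem provides a central projection $z$ with $zp_i\precsim zp_j$ and $(1-z)p_j\precsim(1-z)p_i$. Multiplication by the corresponding partial isometries embeds $zp_iMp_j$ in $p_jMp_j$ and $(1-z)p_iMp_j$ in $p_iMp_i$. Hence every $p_iMp_j$ is small, and therefore $p:=1-\sum_ip_i\ne0$.

Let $0\ne e\le p$ be a projection. Since $eMe$ is not small, it contains a self-adjoint element $x$ of norm one with $\langle x\xi,\xi\rangle=0$ for all $\xi\in\Xi$. After a change of sign, $e':=\chi_{[1/2,1]}(x)$ is a non-zero subprojection of $e$. From $\frac32e'\le e+x$ we get $\|e'\xi\|^2\le\frac23\|e\xi\|^2$ for all $\xi\in\Xi$. Iteration gives \eqref{eq: small} for any $\eps>0$.

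For the real space $L_1(\mu)$, run the proof in the complex algebra $L_\infty(\mu)$ and note that the states $\rho$ and $\rho_i$ are real functions.
\end{proof}

If $X$ is a real or complex $L_1$-predual, then we write $X^*=L_1(\mu)$ and $X^{**}=L_\infty(\mu)$ with $\mu$ localizable.

\begin{theorem}\label{thm: Cstar}
Let $X$ be a $C^*$-algebra or an $L_1$-predual and $\kappa$ an infinite cardinal. The following statements hold:
\begin{itemize}
\item[(a)] $X$ has the 1-ASD2P$_\kappa$ if and only if $\dens(\ext B_{X^*})>\kappa$;
\item[(b)] $X^*$ fails the $(-1)$-BCP$_\kappa$ if and only if $X^{**}$ contains more than $\kappa$ pairwise orthogonal non-zero projections;
\item[(c)] $X$ has the SD2P$_\kappa$ if and only if $\dens(X^*)>\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
(b) and (c) follow from Lemma~\ref{lem: predual OH} and \eqref{eq: chain}, and necessity in (a) is Lemma~\ref{lem: extreme}(a). Assume that $\dens(\ext B_{X^*})>\kappa$ and fix $A\in\mathcal P_\kappa(S_{X^*})$.

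Suppose first that $X$ is a $C^*$-algebra. The extreme points of $B_{X^*}$ lie in the predual of the atomic part $\bigoplus_iB(H_i)$ of $X^{**}$. This predual has density at most $\max\{\omega,\sum_i\dim H_i\}$, so $X^{**}$ contains more than $\kappa$ pairwise orthogonal minimal projections. Write the elements of $A$ as vector functionals. One of these projections, say $p$, annihilates all the vectors used. Let $\rho$ be the pure state with support $p$.

We argue as in the excision of pure states \cite{AAP}. Kadison's transitivity theorem gives $h\in X$ with $0\le h\le1$ and $hp=p$. Minimal projections are closed \cite[Proposition~3.13.6]{Ped}, that is, some net $(k_\alpha)$ of positive elements of $X$ increases strongly to $1-p$. The positive contractions $h_\alpha:=(1-k_\alpha)h(1-k_\alpha)\in X$ satisfy $h_\alpha p=p$ and converge strongly to $p$. For $a\in B_X$ put
$$x_\alpha:=h_\alpha+(1-h_\alpha)^{1/2}a(1-h_\alpha)^{1/2}\in X.$$
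We have $x_\alpha=R\operatorname{diag}(1,a)R^*$, where the row $R=(h_\alpha^{1/2},(1-h_\alpha)^{1/2})$ has norm one. Thus $\|x_\alpha\|\le1$, and clearly $\rho(x_\alpha)=1$. Since $x_\alpha\to p+(1-p)a(1-p)$ strongly, $\varphi(x_\alpha)\to\varphi(a)$ for all $\varphi\in A$. Hence $\{x\in S_X:\rho(x)=1\}$ norms $A$.

Suppose now that $X^*=L_1(\mu)$. The extreme points of $B_{X^*}$ are the norm one functions supported by a single atom, so $\mu$ has more than $\kappa$ atoms. All elements of $A$ vanish on one of them. Let $e^*$ be an extreme point supported there. It spans an $L$-summand, so $J:=\ker e^*$ is an $M$-ideal, and $\|\varphi|_J\|=1$ for all $\varphi\in A$. We use three properties of $M$-ideals \cite[Theorem~I.2.2 and Proposition~II.1.1]{HWW}:
\begin{itemize}
\item[(1)] $J$ is proximinal;
\item[(2)] for $h\in B_X$, $d\in B_J$ and $\delta>0$ there is $j\in J$ with $\|h\pm d-j\|\le1+\delta$;
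\item[(3)] if two closed balls meet $J$ and their intersection has non-empty interior, then this intersection meets $J$.
\end{itemize}
By (1), there is $h\in S_X$ with $e^*(h)=1$. Given $\varphi\in A$ and $\delta>0$, choose $d\in B_J$ with $\re\varphi(d)>1-\delta$, and then $j$ as in (2). The element $y:=h+d-j=2d+(h-d-j)$ satisfies
$$\|y\|\le1+\delta,\qquad e^*(y)=1,\qquad\re\varphi(y)\ge1-3\delta.$$
The balls $B(y,1)$ and $B(0,2\delta)$ are as in (3), because $y-h\in J$. If $j'\in J$ lies in both, then $x:=y-j'$ belongs to $B_X$, $e^*(x)=1$ and $\re\varphi(x)\ge1-5\delta$. Hence $\{x\in S_X:e^*(x)=1\}$ norms $A$.
\end{proof}

In particular, $C(K)$ has the 1-ASD2P$_\kappa$ if and only if $\kappa<|K|$, so the range in \cite[Theorem~6.3]{CLL} is optimal for every $K$. The case $X=C(K)$, $\kappa=\omega$ of the next result is \cite[Corollary~6.5]{CLL}.

\begin{corollary}\label{cor: Cstar}
Let $X$ be a $C^*$-algebra or an $L_1$-predual and $\kappa$ an infinite cardinal. If $\kappa<\mathfrak c$ or $X$ is separable, then the following are equivalent:
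\begin{itemize}
\item[(i)] $\dens(\ext B_{X^*})>\kappa$;
\item[(ii)] $X$ has the 1-ASD2P$_\kappa$;
\item[(iii)] $X^*$ fails the $(-1)$-BCP$_\kappa$;
\item[(iv)] $X^*$ is $\kappa$-octahedral;
\item[(v)] $X$ has the SD2P$_\kappa$;
\item[(vi)] $\dens(X^*)>\kappa$.
\end{itemize}
\end{corollary}
\begin{proof}
Each condition implies the next by Theorem~\ref{thm: Cstar} and \eqref{eq: chain}. If $X$ is separable, then (vi) forces $\kappa<\mathfrak c$. So (vi)$\implies$(i) follows from Lemma~\ref{lem: extreme}(b) in both cases.
\end{proof}

\begin{remark}
Corollary~\ref{cor: Cstar} cannot be extended in ZFC to $\kappa=\mathfrak c$, even for $C(K)$ spaces. Under Martin's axiom, D.~H.~Fremlin and G.~Plebanek \cite{FP} constructed a compact space $K$ of cardinality $\mathfrak c$ which carries $2^{\mathfrak c}$ mutually singular Radon probability measures. By Theorem~\ref{thm: Cstar}, $C(K)^*$ fails the $(-1)$-BCP$_{\mathfrak c}$, while $C(K)$ fails the 1-ASD2P$_{\mathfrak c}$. We do not know whether the corollary fails at $\kappa=\mathfrak c$ without additional axioms.
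\end{remark}

\subsection{Preduals of von Neumann algebras}
The countable case, which is the non-commutative form of \cite[Corollary~6.8]{CLL}, now follows quickly.

\begin{corollary}\label{cor: diffuse}
Let $M$ be a von Neumann algebra. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is diffuse;
\item[(ii)] $M_*$ has the 1-ASD2P$_\omega$;
\item[(iii)] $M_*$ has the SD2P.
\end{itemize}
\end{corollary}
\begin{proof}
(i)$\implies$(ii). The predual of a diffuse von Neumann algebra has the Daugavet property \cite{Oik}, and the Daugavet property implies the SD2P$_\omega$ \cite[Proposition~6.10]{CLL}. Now apply Theorem~\ref{thm: duality}. (ii)$\implies$(iii) is clear. (iii)$\implies$(i) follows from Lemma~\ref{lem: reaping}, since $\{q\}$ is reaping for every minimal projection $q$.
\end{proof}

For larger cardinals we need a combinatorial description of $\cofN$. Let $h:\N\to\N$ tend to infinity. An \emph{$h$-slalom} is a sequence of sets $S(n)\subset\N$ with $|S(n)|\le h(n)$. It \emph{captures} $\sigma\in\N^\N$ if $\sigma(n)\in S(n)$ for all but finitely many $n$. By a theorem of T.~Bartoszy\'nski (\cite{Bar}, see \cite[Section~5]{Bla}), for every such $h$ the least number of $h$-slaloms needed to capture all elements of $\N^\N$ is $\cofN$.

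The upper bound combines this description with an argument in the spirit of the non-commutative Egorov theorem \cite{Sai}.

\begin{lemma}\label{lem: upper}
Every von Neumann algebra $M$ with separable predual has a reaping set of cardinality at most $\cofN$.
\end{lemma}
\begin{proof}
The space $H$ is separable and contains a separating unit vector $\zeta$. Put $\rho:=\langle\,\cdot\,\zeta,\zeta\rangle$. Choose a countable set $D$ of self-adjoint contractions such that $D\zeta$ is dense in $\{b\zeta:b=b^*\in B_M\}$, and let
$$Z_n:=\{d-d':d,d'\in D,\ \|(d-d')\zeta\|\le4^{-n}\}\qquad(n\ge1).$$
These sets are countable. So there is a family $\mathcal S$ of at most $\cofN$ slaloms, with $S(n)\subset Z_n$ and $|S(n)|\le2^n$, which captures all elements of $\prod_nZ_n$.

Fix $S\in\mathcal S$ and put $b_k:=\sum_{n=1}^k4^n\sum_{z\in S(n)}z^2$. Then $\rho(b_k)\le1$, so $\rho((1+b_k)^{-1})\ge1/2$ by Jensen's inequality. The operators $(1+b_k)^{-1}$ decrease strongly to some $t\ge0$ with $\rho(t)\ge1/2$. Hence $e_S:=\chi_{[1/4,1]}(t)\ne0$. From $t\le(1+b_k)^{-1}$ we get $t^{1/2}b_kt^{1/2}\le1$. Thus $\|zt^{1/2}\|\le2^{-n}$, and so
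\begin{equation}\label{eq: Egorov}
\|ze_S\|\le2^{1-n}\quad\text{for all }n\text{ and }z\in S(n).
\end{equation}
For $S\in\mathcal S$ and $d\in D$, let $q_{S,d}\le e_S$ be a non-zero spectral projection of $e_Sde_S$, computed in $e_SMe_S$, for one of the intervals $(-\infty,0]$ and $(0,\infty)$. We claim that these projections form a reaping set.

Let $b\in B_M$ be self-adjoint and choose $d_n\in D$ with $\|(b-d_n)\zeta\|\le4^{-n}/2$. Then $d_n\to b$ strongly, and $(d_{n+1}-d_n)_n\in\prod_nZ_n$ is captured by some $S\in\mathcal S$. By \eqref{eq: Egorov}, the sequence $(d_ne_S)$ converges in norm, necessarily to $be_S$. Take $d\in D$ with $\|(b-d)e_S\|\le1/2$ and put $q:=q_{S,d}$. Since $qdq\le0$ or $qdq\ge0$, we have $qbq\le q/2$ or $qbq\ge-q/2$.
\end{proof}

For the lower bound we replace each functional from a countable norming set by many functionals with small supports, almost all of which take nearly the same value at a given element. We then select an almost orthogonal sequence among them and norm it by a single contraction. For almost orthogonal sequences in preduals, compare \cite{Pfi}.

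\begin{lemma}\label{lem: lower}
Let $M$ be a diffuse von Neumann algebra with separable predual. If $\omega\le\kappa<\cofN$, then $M$ fails the $(-1)$-BCP$_\kappa$.
\end{lemma}
\begin{proof}
Every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer (\cite[Lemma~2.1]{HU}, which rests on \cite[Theorem~11.1]{HS}). Let $\rho=\langle\,\cdot\,\zeta,\zeta\rangle$ be such a state, with $\zeta$ cyclic, and let $\mathcal D$ be a maximal abelian subalgebra of its centralizer. Then $(\mathcal D,\rho)$ is the $L_\infty$-space of an atomless probability space. For every projection $e\in\mathcal D$ and $b\in M$ we have $\rho(ebe)=\rho(eb)$, and $\rho(ebe)\le\rho(b)$ if $b\ge0$.

Choose a countable set $D\subset M$ such that $D\zeta$ is a dense subset of $S_H$. List $D\times D$ as $(x_n,y_n)_{n\ge1}$, repeating each pair infinitely often, and put $\varphi_n:=\langle\,\cdot\,x_n\zeta,y_n\zeta\rangle$.

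\emph{Step 1: functionals with small supports.} Normal functionals on $\mathcal D$ are absolutely continuous with respect to $\rho$. So we can choose $\delta_n\in(0,1)$ recursively in such a way that
\begin{equation}\label{eq: delta}
\rho(x_m^*x_nex_n^*x_m)\le16^{-n}\delta_m\quad\text{and}\quad\rho(y_m^*y_ney_n^*y_m)\le16^{-n}\delta_m
\end{equation}
whenever $m<n$ and $e\in\mathcal D$ is a projection with $\rho(e)\le\delta_n$. For each $n$, let $(e_{n,k})_k$ be an independent sequence of projections in $\mathcal D$ with $\rho(e_{n,k})=\delta_n$. Define
$$\xi_{n,k}:=\delta_n^{-1/2}x_ne_{n,k}\zeta,\qquad\eta_{n,k}:=\delta_n^{-1/2}y_ne_{n,k}\zeta,\qquad\varphi_{n,k}:=\langle\,\cdot\,\xi_{n,k},\eta_{n,k}\rangle.$$
For fixed $n$, the vectors $(\delta_n^{-1}e_{n,k}-1)\zeta$ are pairwise orthogonal and have norm at most $\delta_n^{-1/2}$. Bessel's inequality gives
\begin{equation}\label{eq: Bessel}
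\sum_k|\delta_n^{-1}\rho(e_{n,k}b)-\rho(b)|^2\le\delta_n^{-1}\|b\|^2\qquad(b\in M).
\end{equation}
With $b=x_n^*x_n$ and $b=y_n^*y_n$, this shows that $\|\xi_{n,k}\|$ and $\|\eta_{n,k}\|$ tend to $1$ as $k\to\infty$. Discarding finitely many $k$ for each $n$, we may assume that these norms are at most $1+2^{-n}$.

Let $s_{n,k}$ and $r_{n,k}$ be the spectral projections of $x_ne_{n,k}x_n^*$ and $y_ne_{n,k}y_n^*$, respectively, for the interval $(4^{-n},\infty)$. Then $\|(1-s_{n,k})x_ne_{n,k}\|\le2^{-n}$, and likewise for $r_{n,k}$ and $y_n$. Hence
\begin{equation}\label{eq: support}
\|(1-s_{n,k})\xi_{n,k}\|\le2^{-n},\qquad\|(1-r_{n,k})\eta_{n,k}\|\le2^{-n}.
\end{equation}
Also, $\|s_{n,k}\xi_{m,l}\|^2\le\delta_m^{-1}\rho(x_m^*s_{n,k}x_m)$ and $s_{n,k}\le4^nx_ne_{n,k}x_n^*$. By \eqref{eq: delta} and symmetry,
\begin{equation}\label{eq: disjoint}
\|s_{n,k}\xi_{m,l}\|\le2^{-n},\qquad\|r_{n,k}\eta_{m,l}\|\le2^{-n}\qquad(m<n,\ k,l\in\N).
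\end{equation}

\emph{Step 2: selection.} Fix $A\in\mathcal P_\kappa(S_M)$. For $a\in A$ put
$$S_a(n):=\{k:|\varphi_{n,k}(a)-\varphi_n(a)|>2^{-n}\}.$$
By \eqref{eq: Bessel} with $b=y_n^*ax_n$, we have $|S_a(n)|\le4^n\delta_n^{-1}\|x_n\|^2\|y_n\|^2$, and this bound does not depend on $a$. For $(x,y)\in D\times D$, let $I_{x,y}:=\{n:(x_n,y_n)=(x,y)\}$. Since $\kappa<\cofN$, we can apply Bartoszy\'nski's theorem on each of these disjoint infinite sets. We obtain $\sigma\in\N^\N$ such that, for all $a\in A$ and $x,y\in D$,
\begin{equation}\label{eq: escape}
\sigma(n)\notin S_a(n)\quad\text{for infinitely many }n\in I_{x,y}.
\end{equation}
Write $\psi_n$, $s_n$ and $r_n$ for $\varphi_{n,\sigma(n)}$, $s_{n,\sigma(n)}$ and $r_{n,\sigma(n)}$.

\emph{Step 3: the norming contraction.} Choose $c_n\in B_M$ with $\psi_n(c_n)=\|\psi_n\|$. Define contractions $u_n$ by $u_0:=0$ and
$$u_n:=r_nc_ns_n+(1-r_n)u_{n-1}(1-s_n).$$
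Since $r_n(u_n-c_n)s_n=0$, \eqref{eq: support} gives $|\psi_n(u_n-c_n)|\le8\cdot2^{-n}$. Since $(1-r_n)(u_n-u_{n-1})(1-s_n)=0$, \eqref{eq: disjoint} gives $|\psi_m(u_n-u_{n-1})|\le8\cdot2^{-n}$ for $m<n$. Any weak$^*$ cluster point $u\in B_M$ of $(u_n)$ therefore satisfies
$$\re\psi_n(u)\ge\|\psi_n\|-16\cdot2^{-n}\quad\text{for all }n.$$
Let $a\in A$ and $x,y\in D$. For the indices $n$ in \eqref{eq: escape},
\begin{align*}
(1+2^{-n})^2\|a+u\|\ge\re\psi_n(a+u)&\ge2\re\psi_n(a)-16\cdot2^{-n}\\
&\ge2\re\langle ax\zeta,y\zeta\rangle-18\cdot2^{-n}.
\end{align*}
Letting $n\to\infty$ and taking the supremum over $x$ and $y$, we get $\|a+u\|=2$.
\end{proof}

\begin{theorem}\label{thm: cofN}
Let $M$ be a von Neumann algebra with separable predual and $\kappa$ an infinite cardinal. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is diffuse and $\kappa<\cofN$;
\item[(ii)] $M_*$ has the 1-ASD2P$_\kappa$;
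\item[(iii)] $M_*$ has the SD2P$_\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\implies$(ii) follows from Lemma~\ref{lem: lower} and Theorem~\ref{thm: duality}, and (ii)$\implies$(iii) is clear. If (iii) holds, then $M$ is diffuse by Corollary~\ref{cor: diffuse}. It is also $\kappa$-octahedral, so $\kappa<\cofN$ by Lemmas~\ref{lem: reaping} and \ref{lem: upper}.
\end{proof}

For instance, ZFC does not decide whether the predual of the hyperfinite $\mathrm{II}_1$ factor has the 1-ASD2P$_{\omega_1}$.

\subsection{Counterexamples}
By \cite{ALMR}, $L_\infty([0,1]^\lambda)$ is $\kappa$-octahedral exactly when $\kappa<\max\{\cofN,\operatorname{cof}[\lambda]^\omega\}$, and in particular for all $\kappa<\lambda$. Free group factors behave differently. The next example shows that the density of the predual does not determine the threshold. When $\cofN>\omega_1$, it also shows that separability is needed in Lemma~\ref{lem: lower}. The norm estimate is a variant of the argument of R.~T.~Powers \cite{Pow}.

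\begin{example}\label{ex: free}
Let $\lambda$ be uncountable and let $M=L(\mathbb F_\lambda)$ be the von Neumann algebra of the free group on generators $(g_\alpha)_{\alpha<\lambda}$, with trace $\tau$. Then $M_*$ has the 1-ASD2P$_\omega$ by Corollary~\ref{cor: diffuse}, but it fails the SD2P$_{\omega_1}$.

Indeed, for $\alpha<\omega_1$ let $q_\alpha$ be a spectral projection of $g_\alpha$ of trace $1/64$. By Lemma~\ref{lem: reaping}, it suffices to show that these projections form a reaping set. A self-adjoint $b\in B_M$ lies in the von Neumann subalgebra generated by $\{g_\beta:\beta\in I\}$ for some countable $I$. Take $\alpha\in\omega_1\setminus I$, and put $q:=q_\alpha$ and $b_0:=b-\tau(b)$. Let $P$ be the projection of $\ell_2(\mathbb F_\lambda)$ onto the closed span of the reduced words which begin with $g_\beta^{\pm1}$ for some $\beta\in I$. Checking on group elements and using normality, we get
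$$(1-P)b_0(1-P)=0\quad\text{and}\quad PqP=\tau(q)P.$$
Thus $\|qP\|=1/8$ and $qb_0q=qPb_0q+q(1-P)b_0Pq$. As $\|b_0\|\le2$, it follows that $\|qb_0q\|\le1/2$. Hence $qbq\le q/2$ if $\tau(b)\le0$, and $qbq\ge-q/2$ otherwise.
\end{example}

We finish by showing that the first implication in \eqref{eq: chain} cannot be reversed for any cardinal. The norm below, and the use of ergodicity to make it strictly convex, are due to Dantas, Kaasik and Perreau \cite{DKP}, who work with actions of $\mathbb Z$. What we add is that a large Bernoulli action produces exact transfinite orthogonality in the dual.

\begin{theorem}\label{thm: strictly convex}
Let $\kappa$ be an infinite cardinal and $\eps>0$. There is a strictly convex real Banach space $X$, $(1+\eps)$-isomorphic to an $L_1$-space, such that $X^*$ fails the $(-1)$-BCP$_\kappa$. The space $X$ fails the ASD2P, and hence the 1-ASD2P$_\kappa$.
\end{theorem}
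\begin{proof}
Let $G$ be the direct sum of countably many two-element groups, written multiplicatively. It is the union of an increasing sequence of finite subgroups $G_n$. Let $\nu$ be a probability measure on $\N$ which charges every point, and let $\mu$ be the product measure on $\Omega:=\N^{\kappa^+\times G}$. The group $G$ acts by $(gz)(\alpha,h):=z(\alpha,gh)$. This is a Bernoulli action of an infinite group, so it is measure preserving and ergodic.

Choose $c_g>0$ with $c_1=1$ and $\sum_{g\ne1}c_g\le\eps$. Let $X$ be $L_1(\mu)$ with the norm
$$\nn f:=\int_\Omega|Jf|\,d\mu,\qquad Jf(z):=(c_gf(gz))_{g\in G},$$
where $|\cdot|$ is the norm of $\ell_2(G)$. Clearly $\|f\|_1\le\nn f\le(1+\eps)\|f\|_1$.

If $f\ne0$, then the invariant set $\{Jf\ne0\}$ has full measure. Suppose that $f_1,f_2\in S_X$ and $\nn{f_1+f_2}=2$. Then $Jf_2=rJf_1$ almost everywhere for some measurable $r>0$. This means that $f_2(gz)=r(z)f_1(gz)$ for all $g$ and almost all $z$. So $r$ is invariant, hence constant, and $f_1=f_2$. Thus $X$ is strictly convex. In particular, the average of two disjoint slices misses $S_X$, and $X$ fails the ASD2P.

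Fix $A\in\mathcal P_\kappa(S_{X^*})$. Each element of $A$ is given by a bounded function of countably many coordinates. So there is $\alpha<\kappa^+$ such that none of them depends on the coordinates in $\{\alpha\}\times G$. Write the points of $\Omega$ as $(s,t)$, where $t\in\N^G$ collects these coordinates. Let $(v_k)$ be dense in $S_{\ell_2(G)}$, put $U(t):=v_{t(1)}$, and define $u\in B_{X^*}$ by
$$u(f):=\int_\Omega\langle Jf(s,t),U(t)\rangle\,d\mu(s,t).$$
We claim that $\|a+u\|=2$ for every $a\in A$.

Fix $a\in A$ and $\delta\in(0,1/2)$. Integration over $t$ commutes with the action of $G$, so it is a contraction on $X$, and it does not change the value of $a$. Hence there is $f\in S_X$, depending only on $s$, with $a(f)>1-\delta$. Write $Jf(s)=|Jf(s)|V(s)$, where $V$ is measurable and $|V(s)|=1$. Choose $n$ with $2\sum_{g\notin G_n}c_g<\delta$ and consider the $G_n$-invariant set
$$E:=\{(s,t):|U(gt)-V(gs)|<\delta\text{ for all }g\in G_n\}.$$
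Since $U(gt)=v_{t(g)}$, its section at $s$ has measure
$$\theta(s)=\prod_{g\in G_n}\nu(\{k:|v_k-V(gs)|<\delta\})>0.$$
The function $w(s,t):=\chi_E(s,t)/\theta(s)$ is $G_n$-invariant, and its integral over $t$ equals $1$ for every $s$. Therefore $\|wf\|_1=\|f\|_1\le1$ and $a(wf)=a(f)$. Moreover,
$$\int_\Omega w|Jf|\,d\mu=1\quad\text{and}\quad\int_\Omega w\langle Jf,U\rangle\,d\mu\ge1-\delta.$$
The $g$-th coordinate of $J(wf)-wJf$ vanishes for $g\in G_n$, and has $L_1$-norm at most $2c_g$ otherwise. So $\int|J(wf)-wJf|\,d\mu<\delta$. It follows that $\nn{wf}\le1+\delta$ and $u(wf)\ge1-2\delta$, whence
$$\|a+u\|\ge\frac{2-3\delta}{1+\delta}.$$
As $u$ does not depend on $\delta$, the claim is proved.
\end{proof}

\begin{remark}\label{rem: L-embedded}
Preduals of von Neumann algebras are $L$-embedded, but Theorem~\ref{thm: duality} does not extend to $L$-embedded spaces, because the space $X$ above is one. To see this, let $(\gamma_g)$ be independent standard Gaussian variables on another probability space. The map $Tf:=\sqrt{\pi/2}\sum_gc_g\gamma_gf(g\,\cdot)$ embeds $X$ isometrically in the $L_1$-space of the product. Suppose that $f_n\in B_X$ and $(Tf_n)$ converges in measure. Since $Tf$ is distributed as $\sqrt{\pi/2}\,\gamma_1|Jf|$, the sequence $(Jf_n)$ is Cauchy in measure. Its limit has the form $Jf$, Fatou's lemma gives $f\in B_X$, and $Tf_n\to Tf$ in measure. So $T(B_X)$ is closed in measure, which implies that $X$ is $L$-embedded \cite[Theorem~IV.3.5]{HWW}.

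By Proposition~\ref{prop: weak star}, $X^{**}$ has the weak$^*$ 1-ASD2P$_\omega$, although $X$ fails the ASD2P. Thus \cite[Theorem~6.7]{CLL}, which transfers these properties from $X^{**}$ to an $L$-embedded space $X$, does not hold as stated. None of the results of \cite{CLL} used in our proofs depends on it.
\end{remark}

\end{document}
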